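\documentclass{article}
\usepackage{amsmath,amssymb,mathrsfs,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Cinf}{C^{\infty}}
\newcommand{\ve}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\supp}{\mathop{\mathrm{supp}}}
\newcommand{\RE}{\mathrm{Re}\,}
\newcommand{\IM}{\mathrm{Im}\,}

\begin{document}

\title{Resonances of homogeneous potentials by the complex absorbing potential method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We answer a question of Zworski on potentials which are homogeneous of degree $m>0$ at infinity and may be unbounded below. For $m\le 6$, the eigenvalues of $-\Delta+V-i\ve x^2$ converge to the resonances in the whole complex plane. For $m>6$ and $V$ with a negative direction, the limit depends on a boundary condition at infinity, and an absorbing potential $|x|^k$ removes this dependence exactly when $k\ge m/2-1$. For $m>2$ the limit exists without any analyticity of $V$.
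\end{abstract}

\section{Introduction}
We study the limit $\ve\to+0$ of the eigenvalues of
\[
P_\ve=P-i\ve|x|^k,\qquad P=-\Delta+V(x),
\]
on $L^2(\RR^n)$, for potentials which may tend to $+\infty$ in some directions and to $-\infty$ in others. The dimension $n\ge1$ and the exponent $k>0$ are fixed, and $k=2$ is the standard choice. We write $\jx=(1+x^2)^{1/2}$ and $L^2_s=\jx^{-s}L^2$. The pairing $(f,g)=\int fg\,dx$ is \emph{bilinear}.

\begin{asm}\label{asm-1}
$V\in L^\infty_{\mathrm{loc}}(\RR^n;\RR)$ has the following properties.
(i) $V=V_\infty+o(|x|^m)$ as $|x|\to\infty$, where $V_\infty\in C^1(\RR^n\setminus0;\RR)$ is positively homogeneous of degree $m>0$ and
\begin{equation}\label{nondeg}
V_\infty(x)=0,\ x\ne0\quad\Longrightarrow\quad\nabla V_\infty(x)\ne0 .
\end{equation}
(ii) There are $R_0>0$ and an open cone $\Gamma\supset\{x\ne0\,|\,V_\infty(x)\le0\}$ such that $V$ is $C^2$ in $\Gamma\cap\{|x|>R_0\}$, with $\nabla(V-V_\infty)=o(|x|^{m-1})$ and $\nabla^2V=\OO(|x|^{m-2})$ there.
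\end{asm}

\begin{asm}\label{asm-2}
For some $c_0>0$, $V$ extends holomorphically, with the bound $\OO(|\zeta|^m)$, to
$\{\zeta\in\CC^n\,|\,\RE\zeta\in\Gamma,\ |\RE\zeta|>R_0,\ |\IM\zeta|<c_0|\RE\zeta|\}$.
\end{asm}

Both assumptions hold if $V=V_\infty$ satisfies \eqref{nondeg} and is real analytic off the origin. They also hold for every real polynomial whose leading part satisfies \eqref{nondeg}, such as the H\'enon--Heiles potential $x_1^2+x_2^2+x_1^2x_2-x_2^3/3$.

For homogeneous analytic potentials satisfying \eqref{nondeg}, the theory of Helffer and Sj\"ostrand \cite{HS}, \cite{Sj} defines resonances in a sector $\arg z>-\theta_0$. Zworski \cite[Section~1, Example~1]{Z} asked whether the viscosity limit $\ve\to+0$, with $k=2$, gives a global definition. He checked this for quadratic forms, where the eigenvalues are explicit.

We give $P_\ve$ the domain
\[
D(P_\ve)=\{u\in L^2\,|\,\sqrt{\ve}\,|x|^{k/2}u\in L^2,\ P_\ve u\in L^2\},
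\]
where $P_\ve u$ is taken in the sense of distributions. Let $S\subset\CC$ be a set without accumulation points, whose points carry finite multiplicities. We write $\lim_{\ve\to+0}\sigma(P_\ve)=S$ if every disc whose boundary avoids $S$ contains, for all small $\ve>0$, as many eigenvalues of $P_\ve$ as points of $S$. Eigenvalues are counted with algebraic multiplicity.

Under Assumptions~\ref{asm-1} and \ref{asm-2}, we construct a complex distortion $P_{0,i\delta}$ of $P$ with compact resolvent. The resonances $\mathrm{Res}(P)$ are its eigenvalues for small $\delta>0$. The next theorem shows in particular that they do not depend on the choices in the construction. Let $\cA$ be the space of entire functions on $\CC^n$ which decay faster than any power in $\{|\IM\zeta|\le|\RE\zeta|/2\}$.

\begin{thm}\label{thm-1}
Let Assumptions~\ref{asm-1} and \ref{asm-2} hold, and let $k\ge m/2-1$. Then $P_\ve$ has compact resolvent for $\ve>0$, and
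\[
\lim_{\ve\to+0}\sigma(P_\ve)=\mathrm{Res}(P)\quad\text{in all of }\CC .
\]
If $m\le2$, then $P$ is self-adjoint on $D(P_0)$, and the bilinear form $(g,(P-z)^{-1}f)$ on $\cA\times\cA$ continues meromorphically from $\IM z>0$ to $\CC$. Its poles are the resonances, and the ranks of its residues are their multiplicities.
\end{thm}

For $m>2$ analyticity can be dropped. We call an operator $B$ maximal dissipative if $\IM(\bar u,Bu)\le0$ on its domain and its resolvent set meets the upper half plane.

\begin{thm}\label{thm-2}
Let Assumption~\ref{asm-1} hold with $m>2$. There is a maximal dissipative extension $P_+$ of $P|_{\Cinf_c}$ with compact resolvent which has the following property. For every $k\ge m/2-1$, the operators $P_\ve$, $\ve>0$, have compact resolvents and converge to $P_+$ in the norm resolvent sense. In particular, $\lim_{\ve\to+0}\sigma(P_\ve)=\sigma(P_+)$ in all of $\CC$.
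\end{thm}

Thus $\sigma(P_+)=\mathrm{Res}(P)$ when both theorems apply. The condition on $k$ is sharp in every dimension and for every potential with a negative direction.

\begin{thm}\label{thm-3}
Let Assumption~\ref{asm-1} hold, let $V_\infty$ take a negative value, and let $0<k<m/2-1$.

(i) For every $\ve>0$, every complex number is an eigenvalue of $P_\ve$.

(ii) For small $\ve>0$ there are two families of maximal dissipative restrictions of $P_\ve$, with compact resolvents and with domains containing $\Cinf_c$, which have different limits. The spectra of the first converge to $\sigma(P_+)$. Those of the second converge to a discrete subset of $\RR$ with infinitely many points outside $\sigma(P_+)$.
\end{thm}

For $k=2$, the answer to Zworski's question is therefore affirmative for $0<m\le6$. For $m>6$ and $V_\infty$ somewhere negative, it fails unless a suitable condition at infinity is imposed. For homogeneous polynomials we can also dispense with \eqref{nondeg}.

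\begin{thm}\label{thm-4}
Let $V=V_\infty+Q$, where $V_\infty$ is a real homogeneous polynomial of degree $m\ge3$ and $Q\ge0$ is a quadratic form, possibly zero. Suppose that $e\cdot\nabla V\not\equiv0$ for every $e\in\RR^n\setminus0$, and let $k\ge m/2-1$. Then $P_\ve$, $\ve>0$, has compact resolvent. For small $\delta>0$ so does $-e^{-2i\delta}\Delta+V(e^{i\delta}x)$ on its maximal domain, and its spectrum is $\lim_{\ve\to+0}\sigma(P_\ve)$ in all of $\CC$.
\end{thm}

\begin{remark}
Theorem~\ref{thm-4} covers $x_1^2+x_2^2+x_1x_2^2$, $x_1x_2x_3$ and $-x_1^2x_2^2$, which all violate \eqref{nondeg}. Translation invariance has to be excluded. If $V$ is independent of $x_n$ and $k=2$, each eigenvalue $\lambda$ in the other variables produces the eigenvalues $\lambda+e^{-i\pi/4}\sqrt\ve(2j+1)$, $j\ge0$, and these fill a half-line in the limit.
\end{remark}

\begin{remark}
Theorem~\ref{thm-2} includes many-body potentials $\sum_jW(x_j)+\sum_{j<l}V_{jl}(x_j-x_l)$. Here $W$ is a real polynomial of degree at least $3$ whose leading part satisfies \eqref{nondeg}, and the $V_{jl}$ are real $C^2$ functions which are bounded together with two derivatives.
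\end{remark}

Complex absorbing potentials come from computational chemistry \cite{RM}, \cite{SeMi}. Zworski \cite{Z} proved convergence in a sector for compactly supported potentials. Classes of decaying potentials were treated in \cite{KN}, \cite{X1}, \cite{X2}, and Stark Hamiltonians in \cite{K2}, \cite{K3}. Apart from perturbations of linear potentials and the explicit quadratic case, we know of no earlier convergence result for potentials tending to $-\infty$.

Resonances of one-dimensional odd anharmonic oscillators were defined in \cite{CGM}. For smooth lower order perturbations of $-\Delta-\jx^m$ with $m>2$, Taira \cite{T} constructed outgoing resolvents and $L^2$ eigenfunctions for all energies outside a discrete set. His work, which involves no absorbing potential, is the closest to Theorems~\ref{thm-2} and \ref{thm-3}. In one dimension, the domain $D(P_\ve)$ and the need for boundary conditions belong to the classification of Sims \cite{Si}. We define resonances by distortion throughout. The relation between such definitions and the microlocal one of \cite{HS} is studied in \cite{HM}, and we neither use nor reprove it.

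Our starting point is the strategy of Kameoka \cite{K3} for many-body Stark Hamiltonians, which builds on \cite{K1}. He avoids comparison with a solvable free operator by estimating the full distorted operator, uniformly in $\ve$, in three regions. The distortion gives positivity outside a cone, the growth of the potential gives it inside the cone, and a compactly supported absorbing term covers the rest. We carry this over with a vector field of linear growth. Our cone need not be convex, and we join the regions by a variable multiplier, a device used in \cite{AH}.

A new difficulty is that $|x|^k$ does not dominate $V$ when $k<m$, so the distortion can only be removed by a limit. In the analytic case we do this in the spirit of Herbst \cite{He}, and the threshold $k=m/2-1$ enters there. In the $C^2$ case we apply Mourre's method of differential inequalities \cite{M} to the distortion parameter (see \cite{Ro} for a dissipative version of that method).

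Section~2 constructs the distortion. Section~3 states two main estimates and derives Theorems~\ref{thm-1}--\ref{thm-3} from them. The estimates are proved in Section~4, and Theorem~\ref{thm-4} in Section~5.

\section{Complex distortion}
Assumption~\ref{asm-1} is in force in Sections~2--4. We fix $\chi\in\Cinf_c(\RR^n;[0,1])$ equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$, and write $\chi^M(x)=\chi(x/M)$. A prime on a vector field or a map denotes its Jacobian matrix. We put
\[
\Sigma_t=\{x\ne0\,|\,V_\infty(x)\le t|x|^m\}.
\]

By \eqref{nondeg} and Euler's identity, $\nabla V_\infty$ does not vanish on the unit sphere. Approximating it there by a smooth field, we find $b\in\Cinf(\RR^n\setminus0;\RR^n)$, homogeneous of degree one, with $b\cdot\nabla V_\infty>0$. After multiplication by a small constant, $\|b'\|\le1/2$. Let $v_\infty=x-b$. Then $-v_\infty\cdot\nabla V_\infty=-mV_\infty+b\cdot\nabla V_\infty$ is positive on $\Sigma_0$. By compactness of the sphere, there are $\tau,c_1>0$ such that $\Sigma_{3\tau}\subset\Gamma$ and
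\begin{equation}\label{escape}
v_\infty'+{}^tv_\infty'\ge1,\qquad -v_\infty\cdot\nabla V_\infty\ge c_1|x|^m\quad\text{on }\Sigma_{3\tau}.
\end{equation}
Thus $v_\infty(x)\cdot\xi$ is an escape function of the kind used in \cite{HS}, \cite{Sj}. Choose $\psi\in\Cinf(\RR^n\setminus0;[0,1])$, homogeneous of degree zero, equal to $1$ near $\Sigma_{2\tau}$ and supported in $\Sigma_{3\tau}$. Our vector field is
\[
v=(1-\chi^{2R_0})\,\psi\,v_\infty .
\]
It satisfies $\partial^\alpha v=\OO(\jx^{1-|\alpha|})$, and $V$ is $C^2$ near $\supp v$.

For small $\theta\in\CC$ let $\Phi_\theta(x)=x+\theta v(x)$, $J_\theta=\det\Phi_\theta'$ and $U_\theta f=J_\theta^{1/2}f\circ\Phi_\theta$. We put
\[
\nabla_\theta={}^t(\Phi_\theta')^{-1}\Bigl(\nabla-\frac{\nabla J_\theta}{2J_\theta}\Bigr),\qquad
w_\theta=(\Phi_\theta\cdot\Phi_\theta)^{k/2}=|x|^k(1+\OO(|\theta|)).
\]
For real $\theta$, $U_\theta$ is unitary and $\nabla_\theta=U_\theta\nabla U_\theta^{-1}$. We use two versions of the distorted potential:
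\[
\text{(a)}\ \ V_\theta=V\circ\Phi_\theta\ \ \text{(under Assumption~\ref{asm-2})},\qquad
\text{(b)}\ \ V_\theta=V+\theta\,v\cdot\nabla V .
\]
Both equal $V$ off $\supp v$. In both cases
\begin{equation}\label{taylor}
V_\theta=V+\theta\,v\cdot\nabla V+\OO(|\theta|^2\jx^m),
\end{equation}
by Cauchy's estimate in $\theta$ in case (a). For $\ve\ge0$ we define
\[
P_{\ve,\theta}=-\nabla_\theta\cdot\nabla_\theta+V_\theta-i\ve w_\theta .
\]
Let $\HH=H^1\cap L^2_{m/2}$, with $\|u\|_\HH^2=\|\nabla u\|^2+\|\jx^{m/2}u\|^2$. Let $\HH_0=\HH$, and $\HH_\ve=\HH\cap L^2_{k/2}$ for $\ve>0$. The space $\Cinf_c$ is dense in $\HH_\ve$, and $\HH_\ve$ embeds compactly in $L^2$. The operator $P_{\ve,\theta}$ is bounded from $\HH_\ve$ to its dual $\HH_\ve^*$ and is holomorphic in $\theta$. It is symmetric for the bilinear pairing when $\theta$ is real, hence for all small $\theta$. As an operator on $L^2$, it has the domain $\{u\in\HH_\ve\,|\,P_{\ve,\theta}u\in L^2\}$.

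Next we differentiate in $\theta$. Let
\[
X_\theta=(\Phi_\theta')^{-1}v,\qquad A_\theta=X_\theta\cdot\nabla+\tfrac12\,\mathrm{div}X_\theta .
\]
The operator $A_\theta$ is antisymmetric for the pairing, and $|A_\theta u|\le C(\jx|\nabla u|+|u|)$. For real $\theta$ we have $\partial_\theta U_\theta=A_\theta U_\theta$. Hence $\partial_\theta\nabla_\theta=[A_\theta,\nabla_\theta]$ and $\partial_\theta w_\theta=[A_\theta,w_\theta]$, and these identities persist for complex $\theta$. Consequently
\begin{equation}\label{commutator}
\partial_\theta P_{\ve,\theta}=[A_\theta,P_{\ve,\theta}]+E_\theta,\qquad E_\theta=\partial_\theta V_\theta-X_\theta\cdot\nabla V_\theta .
\end{equation}
In case (a), $E_\theta=0$. In case (b), the relation $X_\theta+\theta v'X_\theta=v$ gives
\begin{equation}\label{error}
E_\theta=-\theta\,X_\theta\cdot(\nabla^2V)v=\OO(|\theta|\jx^m).
\end{equation}
Note that $E_\theta$ does not involve $\ve$.

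\begin{lemma}\label{derivative}
Suppose that $L=P_{\ve,\theta}-z:\HH_\ve\to\HH_\ve^*$ is invertible, with inverse $R$. For Schwartz functions $f$ and $g$,
\[
\partial_\theta(g,Rf)=-(A_\theta f,Rg)-(A_\theta g,Rf)-(E_\theta Rf,Rg).
\]
\end{lemma}

\begin{proof}
Let $u=Rf$ and $\phi=Rg$. They lie in $H^2_{\mathrm{loc}}$ by ellipticity. The functions $u_M=\chi^Mu$ and $\phi_M=\chi^M\phi$ converge to them in $\HH_\ve$. By \eqref{commutator}, the derivative is thus the limit as $M\to\infty$ of
\[
-(\phi_M,(\partial_\theta L)u_M)=(A_\theta\phi_M,Lu_M)+(L\phi_M,A_\theta u_M)-(E_\theta u_M,\phi_M).
\]
We have $Lu_M=\chi^Mf+[L,\chi^M]u$. The commutator is supported in $M\le|x|\le2M$ and has coefficients $\OO(M^{-1})$, while those of $A_\theta$ are $\OO(M)$ there. Its contribution is at most $C\|u\|_{H^1(|x|>M)}\|\phi\|_{H^1}$, which tends to zero. Also $(A_\theta\phi_M,\chi^Mf)=-(\phi_M,A_\theta\chi^Mf)\to-(\phi,A_\theta f)$. The second term is the first with $f$ and $g$ exchanged.
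\end{proof}

For $f\in\cA$, Cauchy's estimates show that $U_\theta f$ is a holomorphic function of small $\theta$ with values in the Schwartz space. By analyticity, $\partial_\theta U_\theta f=A_\theta U_\theta f$. The next lemma follows Hunziker \cite{Hu}.

\begin{lemma}\label{density}
$U_\theta\cA$ is dense in $L^2$ for all small $\theta\in\CC$.
\end{lemma}

\begin{proof}
Write $\zeta^2=\zeta\cdot\zeta$. For $h\in\Cinf_c$ and $N\ge1$, the function
\[
f_N(\zeta)=(N/\pi)^{n/2}\int e^{-N(\zeta-\Phi_\theta(y))^2}h(y)J_\theta(y)^{1/2}dy
\]
belongs to $\cA$. For small $\theta$ we have $\RE(\Phi_\theta(x)-\Phi_\theta(y))^2\ge|x-y|^2/2$, so $|U_\theta f_N(x)|\le Ce^{-\mathrm{dist}(x,\supp h)^2/4}$. Substitute $y=x+\eta/\sqrt N$ and use $\int e^{-(\Phi_\theta'(x)\eta)^2}d\eta=\pi^{n/2}/J_\theta(x)$. This gives $U_\theta f_N\to h$ pointwise, and hence in $L^2$.
\end{proof}

\section{Complex absorbing potential method}
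We now take $\theta=i\delta$ with $\delta>0$. The two estimates of this section, Propositions~\ref{main-1} and \ref{main-2}, are proved in Section~4.

\begin{prop}\label{main-1}
In both cases (a) and (b), there are $c>0$, $0<\delta_0<1$, $0\le K\in\Cinf_c$, and a smooth function $\beta$ with $\beta,\nabla\beta$ bounded and $\inf\beta>0$, such that
\[
\RE\bigl((i+\delta\beta)\bar u,(P_{\ve,i\delta}-i\delta K)u\bigr)\ge c\delta\|u\|_\HH^2+\frac\ve2\||x|^{k/2}u\|^2
\]
for all $0<\delta\le\delta_0$, $\ve\ge0$ and $u\in\HH_\ve$.
\end{prop}

Let $\mu=i+\delta\beta$, $t_0=\sup K/\inf\beta$ and
\[
Z=\{z\,|\,\RE z<-t_0,\ \IM z>0\}.
\]
For $z\in Z$ we have $\RE(-\mu z)\ge\IM z+\delta K$, and so
\begin{equation}\label{coercive}
\RE(\mu\bar u,(P_{\ve,i\delta}-z)u)\ge c\delta\|u\|_\HH^2+\frac\ve2\||x|^{k/2}u\|^2+\IM z\,\|u\|^2 .
\end{equation}
Multiplication by $\mu$ is an isomorphism of $\HH_\ve$. By the Lax--Milgram theorem, $P_{\ve,i\delta}-z:\HH_\ve\to\HH_\ve^*$ is therefore invertible. Its inverse $R_{\ve,\delta}(z)$ is compact on $L^2$, and so extends meromorphically to $z\in\CC$. In particular $\mathrm{Res}(P)$, which is $\sigma(P_{0,i\delta})$ in case (a), is discrete.

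\begin{prop}\label{main-2}
Consider case (b), with $m>2$ and $0\le s<(m-2)/4$. Put
\[
\gamma=\frac12-\frac{2(1+s)}{m+2}>0,\qquad r=\delta^{-2/(m+2)},\qquad T_{\ve,\delta}(z)=\chi^rR_{\ve,\delta}(z)\chi^r .
\]
There is $C>0$ such that, for all $\ve\ge0$, $z\in Z$ and $0<\delta'<\delta\le\delta_0$,
\[
\|T_{\ve,\delta}(z)\|_{L^2_{-s}\to L^2_s}\le C,\qquad
\|T_{\ve,\delta}(z)-T_{\ve,\delta'}(z)\|_{L^2_{-s}\to L^2_s}\le C\delta^\gamma .
\]
\end{prop}

We will use the following standard fact \cite[Chapter~IV, \S\S2.6, 3.4, 3.5]{Ka}. Suppose that closed operators $B_\ve$, $\ve\ge0$, have compact resolvents, and that $(B_\ve-z)^{-1}\to(B_0-z)^{-1}$ in norm for one $z$. Then the resolvents converge locally uniformly off $\sigma(B_0)$, the Riesz projections converge in norm, and $\lim_{\ve\to+0}\sigma(B_\ve)=\sigma(B_0)$.

We first remove the absorbing potential at fixed distortion.

\begin{lemma}\label{eps-limit}
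For $0<\delta\le\delta_0$ and $z\in Z$, $\lim_{\ve\to+0}\|R_{\ve,\delta}(z)-R_{0,\delta}(z)\|=0$.
\end{lemma}

\begin{proof}
Let $\ve_j\to+0$, let $f_j\to f$ weakly in $L^2$, and put $u_j=R_{\ve_j,\delta}(z)f_j$. By \eqref{coercive}, $u_j$ is bounded in $\HH$, hence precompact in $L^2$. Every limit point $u$ lies in $\HH$ and solves $(P_{0,i\delta}-z)u=f$ in distributions. Thus $u_j\to R_{0,\delta}(z)f$ in norm. By compactness, $R_{0,\delta}(z)f_j$ has the same limit. Since every bounded sequence in $L^2$ has a weakly convergent subsequence, the lemma follows.
\end{proof}

We next remove the distortion at fixed absorbing potential. This is where the lower bound on $k$ is needed.

\begin{lemma}\label{delta-limit}
Suppose either that $\ve>0$ and $k\ge m/2-1$, or that $\ve=0$ and $m\le2$. Then
\begin{equation}\label{energy}
\IM(\bar u,P_\ve u)=-\ve\||x|^{k/2}u\|^2,\qquad u\in D(P_\ve).
\end{equation}
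Every $z\in Z$ is in the resolvent set of $P_\ve$. The operators $R_{\ve,\delta}(z)$ are bounded uniformly in $\delta$ and converge weakly to $(P_\ve-z)^{-1}$ as $\delta\to+0$. If $\ve>0$, this resolvent is compact.
\end{lemma}

\begin{proof}
Let $u\in L^2$ and $f=P_\ve u\in L^2$. Then $u\in H^2_{\mathrm{loc}}$, and for real $\varphi\in\Cinf_c$,
\begin{equation}\label{green}
(\varphi^2\bar u,f)=\|\varphi\nabla u\|^2+\int(V-i\ve|x|^k)\varphi^2|u|^2dx+2\int\varphi\bar u\,\nabla\varphi\cdot\nabla u\,dx .
\end{equation}
For $M\ge1$ let $\|\cdot\|_M$ be the $L^2$ norm over $\{M/2\le|x|\le4M\}$, and let $\varphi_M=\chi^{2M}-\chi^{M/2}$. The real part of \eqref{green} and the bound $|V|\le C\jx^m$ give
\[
\|\varphi_M\nabla u\|\le C(M^{m/2}\|u\|_M+\|f\|_M).
\]
Note that $\varphi_M=1$ on $\supp\nabla\chi^M$. For $\varphi=\chi^M$ or $\varphi=\varphi_M$, the last term of \eqref{green} is therefore bounded by
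\begin{equation}\label{flux}
C\bigl(M^{m/2-1}\|u\|_M^2+\|u\|_M\|f\|_M\bigr).
\end{equation}
Under either hypothesis $D(P_\ve)\subset L^2_{(m-2)/4}$, so \eqref{flux} tends to zero as $M\to\infty$ for $u\in D(P_\ve)$. The imaginary part of \eqref{green} with $\varphi=\chi^M$ now gives \eqref{energy}. In particular, $\|(P_\ve-z)u\|\ge\IM z\,\|u\|$.

Now let $f\in L^2$, $z\in Z$ and $u_\delta=R_{\ve,\delta}(z)f$. By \eqref{coercive},
\[
\|u_\delta\|+\sqrt\ve\,\||x|^{k/2}u_\delta\|\le C_z\|f\|
\]
uniformly in $\delta$. For $\phi\in\Cinf_c$ we have $P_{\ve,i\delta}\phi\to P_\ve\phi$ in $L^2$. Hence every weak limit point $u$ of $u_\delta$ belongs to $D(P_\ve)$ and solves $(P_\ve-z)u=f$. This proves surjectivity, and uniqueness of $u$ gives the weak convergence. For $\ve>0$ the resolvent maps $L^2$ continuously into $H^2_{\mathrm{loc}}\cap L^2_{k/2}$, so it is compact.
\end{proof}

\begin{remark}
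If $\ve>0$ and $k>m/2-1$, the weight condition in $D(P_\ve)$ is automatic. Indeed, let $P_\ve u\in L^2$ and $u\in L^2_{a/2}$ for some $a\ge0$. The imaginary part of \eqref{green} with $\varphi=\varphi_M$ bounds $\ve M^k\|\varphi_Mu\|^2$ by \eqref{flux}. Multiply by $M^{a'-k}$, where $a'=\min\{k,a+k+1-m/2\}$, and sum over dyadic $M$. We get $u\in L^2_{a'/2}$, and finitely many steps lead from $a=0$ to $a=k$. Thus $P_\ve$ is the maximal operator. Injectivity of $P_\ve-z$ for $z\in Z$ then says that $(P_\ve-z)\Cinf_c$ is dense, so $\Cinf_c$ is a core. For $k=2$ and $m<6$ there is thus no choice of realization.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm-1}]
We use case (a). Let $f,g\in\cA$ and $z\in Z$. Since $E_\theta=0$ and $\partial_\theta U_\theta=A_\theta U_\theta$ on $\cA$, Lemma~\ref{derivative} shows that $(U_{i\delta}g,R_{\ve,\delta}(z)U_{i\delta}f)$ is independent of small $\delta>0$. Letting $\delta\to+0$ and using Lemma~\ref{delta-limit}, we obtain
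\begin{equation}\label{identity}
(g,(P_\ve-z)^{-1}f)=(U_{i\delta}g,R_{\ve,\delta}(z)U_{i\delta}f).
\end{equation}
For $\ve>0$ both sides are meromorphic in $\CC$, so they agree everywhere. Take residues at a point and regard them as bilinear forms in $f$ and $g$. By Lemma~\ref{density}, their ranks are the ranks of the Riesz projections of $P_\ve$ and of $P_{\ve,i\delta}$. These two operators therefore have the same eigenvalues with the same multiplicities. Lemma~\ref{eps-limit} now gives $\lim\sigma(P_\ve)=\sigma(P_{0,i\delta})$.

Let $m\le2$. By \eqref{energy}, the adjoint $P_0$ of $P|_{\Cinf_c}$ is symmetric, hence self-adjoint. The identity \eqref{identity} holds for $\ve=0$ as well. It provides the meromorphic continuation and, as above, the ranks of the residues.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-2}]
We use case (b). Let $z\in Z$. By Proposition~\ref{main-2} with $s=0$, the compact operators $T_{\ve,\delta}(z)$ have a norm limit $T_\ve(z)$ as $\delta\to+0$, for every $\ve\ge0$. Lemma~\ref{delta-limit} shows that $T_\ve(z)=(P_\ve-z)^{-1}$ for $\ve>0$. Moreover,
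\[
\|T_\ve(z)-T_0(z)\|\le2C\delta^\gamma+\|R_{\ve,\delta}(z)-R_{0,\delta}(z)\|.
\]
Let first $\ve\to+0$, using Lemma~\ref{eps-limit}, and then $\delta\to+0$. We find that $(P_\ve-z)^{-1}\to T_0(z)$ in norm. By its construction, $T_0(z)$ does not depend on $k$.

In the limit, $T_0$ satisfies the resolvent identity on $Z$, together with
\[
(P-z)T_0(z)f=f\quad(f\in L^2),\qquad T_0(z)(P-z)\phi=\phi\quad(\phi\in\Cinf_c).
\]
The first equation, understood in distributions, shows that $T_0(z)$ is injective. Hence $T_0(z)=(P_+-z)^{-1}$ for a closed operator $P_+$, which extends $P|_{\Cinf_c}$ by the second equation. Applying \eqref{energy} to $u=T_\ve(z)f$ and letting $\ve\to+0$ shows that $P_+$ is dissipative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-3}]
Here $m>2$, so $P_+$ is defined by Theorem~\ref{thm-2}. By Proposition~\ref{main-2}, $(P_+-z)^{-1}:L^2_{-s'}\to L^2_{s'}$ is bounded uniformly in $z\in Z$ whenever $0\le s'<(m-2)/4$. The case $s'=0$ shows that $\overline Z$ lies in the resolvent set, and the weighted bounds extend to $\overline Z$. In particular,
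\begin{equation}\label{free}
\sigma(P_+)\cap(-\infty,-t_0]=\emptyset .
\end{equation}
Put $s=k/2<(m-2)/4$ and
\[
G_+=(P_++t_0)^{-1},\qquad\widetilde G=\tfrac12(G_++G_+^*).
\]
The operator $G_+$ inherits symmetry for the bilinear pairing from $R_{0,\delta}$, so $G_+^*f=\overline{G_+\bar f}$.

Let $G$ be either $G_+$ or $\widetilde G$. The bound with some $s'>s$ shows that $\chi^MG\chi^M\to G$ in norm from $L^2_{-s}$ to $L^2_s$. Hence $G:L^2_{-s}\to L^2_s$ is compact. Since $P$ is real, we have
\begin{equation}\label{G}
(P+t_0)Gh=h,\qquad G(P+t_0)\phi=\phi,\qquad\IM(\overline{Gh},h)\le0
\end{equation}
for $\phi\in\Cinf_c$ and $h\in L^2$, and by density for $h\in L^2_{-s}$.

The operator $\widetilde G$ is self-adjoint, compact and injective on $L^2$. Thus $\widetilde P=\widetilde G^{-1}-t_0$ is a self-adjoint extension of $P|_{\Cinf_c}$ with discrete spectrum. Translating a test function to infinity in a direction where $V_\infty<0$, we see that $\widetilde P$ is unbounded below. By \eqref{free}, infinitely many of its eigenvalues lie outside $\sigma(P_+)$. In particular $\widetilde G\ne G_+$.

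To prove (i), choose $f\in L^2$ with $u_0=(G_+-\widetilde G)f\ne0$. Then $u_0\in L^2_s$ and $(P+t_0)u_0=0$. For $z\in\CC$ and $\ve>0$, the operator $B=G_+(z+t_0+i\ve|x|^k)$ is compact on $L^2_s$. By the Fredholm alternative there is $u\in L^2_s\setminus0$ such that $u-Bu$ equals $0$ or $u_0$. Applying $P+t_0$ gives $P_\ve u=zu$ in both cases, and so $u\in D(P_\ve)$.

To prove (ii), define for small $\ve>0$
\[
G_\ve=(1-i\ve G|x|^k)^{-1}G,
\]
where the inverse is a Neumann series on $L^2_s$. Then $G_\ve$ is compact on $L^2$ and tends to $G$ in norm. For $f\in L^2$, the function $u=G_\ve f$ is the unique solution in $L^2_s$ of $u=G(f+i\ve|x|^ku)$. By \eqref{G},
\[
(P_\ve+t_0)u=f,\qquad G_\ve(P_\ve+t_0)\phi=\phi,\qquad\IM(\bar u,f)\le-\ve\||x|^{k/2}u\|^2 .
\]
Thus $G_\ve^{-1}-t_0$ is a dissipative restriction of $P_\ve$ whose domain contains $\Cinf_c$. It is maximal because its resolvent set contains a neighborhood of $-t_0$. It converges in the norm resolvent sense to $P_+$ if $G=G_+$, and to $\widetilde P$ if $G=\widetilde G$.
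\end{proof}

\section{Proof of the main estimates}
We begin with the multiplier. It gives the real part of the operator a small weight where $V$ may be negative, and a large weight where the distortion is cut off.

\begin{lemma}\label{multiplier}
There is a smooth $\beta$, with $\beta,\nabla\beta$ bounded and $\inf\beta>0$, such that for some $c_2,C>0$,
\[
\beta+v'+{}^tv'\ge1,\qquad\beta V-v\cdot\nabla V\ge c_2\jx^m-C\qquad\text{on }\RR^n .
\]
\end{lemma}

\begin{proof}
Choose $\beta_0>0$ with $\beta_0\sup_{|x|=1}|V_\infty|\le c_1/2$, and let $\beta_1=\beta_0+1+2\sup\|v'\|$. Choose $\psi_1\in\Cinf(\RR^n\setminus0;[0,1])$, homogeneous of degree zero, equal to $1$ on $\Sigma_\tau$ and supported in $\Sigma_{2\tau}$. Put
\[
\beta=\beta_1-(\beta_1-\beta_0)(1-\chi^{5R_0})\psi_1 .
\]
The first inequality is clear where $\beta=\beta_1$. Near any other point $v=v_\infty$, and it follows from \eqref{escape}.

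For large $|x|$, Assumption~\ref{asm-1} gives
\[
\beta V-v\cdot\nabla V=\beta V_\infty-\psi\,v_\infty\cdot\nabla V_\infty+o(|x|^m).
\]
On $\Sigma_\tau$ we have $\beta=\beta_0$ and $\psi=1$, so the two main terms add up to at least $c_1|x|^m/2$. Off $\Sigma_\tau$ we have $\beta V_\infty\ge\beta_0\tau|x|^m$ and $-\psi\,v_\infty\cdot\nabla V_\infty\ge0$. On bounded sets the left side is bounded.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main-1}]
Let $\mu=i+\delta\beta$. All constants below are independent of $\ve$ and $\delta$. Since $\nabla J_{i\delta}$ and $\nabla\mu$ are $\OO(\delta)$, we have pointwise
\begin{align*}
\nabla_{i\delta}u&=(1-i\delta\,{}^tv')\nabla u+\OO(\delta^2|\nabla u|+\delta|u|),\\
\nabla_{i\delta}(\mu\bar u)&=\mu(1-i\delta\,{}^tv')\nabla\bar u+\OO(\delta^2|\nabla u|+\delta|u|).
\end{align*}
For small $\delta$, Lemma~\ref{multiplier} gives
\begin{align*}
\RE\bigl(\nabla_{i\delta}u\cdot\nabla_{i\delta}(\mu\bar u)\bigr)
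&=\delta(\beta+v'+{}^tv')\nabla u\cdot\nabla\bar u
+\OO\bigl(\delta^2|\nabla u|^2+\delta|u||\nabla u|+\delta|u|^2\bigr)\\
&\ge\tfrac12\delta|\nabla u|^2-C\delta|u|^2 .
\end{align*}
By \eqref{taylor} and the same lemma,
\[
\RE(\mu V_{i\delta})=\delta(\beta V-v\cdot\nabla V)+\OO(\delta^2\jx^m)\ge\delta\bigl(\tfrac12c_2\jx^m-C\bigr).
\]
Finally, $\RE(-i\mu w_{i\delta})=|x|^k(1+\OO(\delta))\ge|x|^k/2$ and $\RE(-i\mu\delta K)=\delta K$. Since $m>0$, we can choose $0\le K\in\Cinf_c$ with $K\ge2C-c_2\jx^m/4$ everywhere. Adding the four contributions and integrating proves the proposition.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main-2}]
All constants below are independent of $\ve\ge0$, $z\in Z$, $\delta$ and $f$. Let $f\in\Cinf_c$ with $\|\jx^{-s}f\|\le1$. Put $f_\delta=\chi^rf$ and
\[
u=R_{\ve,\delta}(z)f_\delta,\qquad\phi=R_{\ve,\delta}(z)\bar f_\delta,\qquad F(\delta)=(\bar f,T_{\ve,\delta}(z)f).
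\]
By symmetry, $F=(\bar f_\delta,u)=(f_\delta,\phi)$. Since $s<m/2$, we have $\|\jx^{-m/2}f_\delta\|\le1$, so $|F|\le\|u\|_\HH$. By \eqref{coercive},
\[
c\delta\|u\|_\HH^2\le|((i+\delta\beta)\bar u,f_\delta)|\le|F|+C\delta\|u\|_\HH,
\]
and likewise for $\phi$. It follows that $|F(\delta_0)|\le C$ and
\begin{equation}\label{quadratic}
\|u\|_\HH+\|\phi\|_\HH\le C\delta^{-1/2}(1+|F|)^{1/2}.
\end{equation}

Lemma~\ref{derivative} and the antisymmetry of $A_{i\delta}$ give
\[
\frac{dF}{d\delta}=(\partial_\delta\bar f_\delta,u)+(\partial_\delta f_\delta,\phi)
+i(f_\delta,A_{i\delta}\phi)+i(\bar f_\delta,A_{i\delta}u)-i(E_{i\delta}u,\phi).
\]
The function $\partial_\delta f_\delta$ is supported in $r\le|x|\le2r$ and is bounded by $C\delta^{-1}|f|$. Since $\delta^{-1}=r^{1+m/2}$, we have
\[
\|\jx^{-m/2}\partial_\delta f_\delta\|\le Cr^{1+s},\qquad\|\jx f_\delta\|\le Cr^{1+s}.
\]
The first four terms of $dF/d\delta$ are thus bounded by $Cr^{1+s}(\|u\|_\HH+\|\phi\|_\HH)$. By \eqref{error}, the last is bounded by $C\delta\|u\|_\HH\|\phi\|_\HH$. We insert \eqref{quadratic} and use $\delta^{-1/2}r^{1+s}=\delta^{\gamma-1}\ge1$ to get
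\[
\Bigl|\frac{dF}{d\delta}\Bigr|\le C\delta^{\gamma-1}(1+|F|).
\]
As $\gamma>0$, Gronwall's inequality gives $|F|\le C$ on $(0,\delta_0]$. Integrating once more, we get $|F(\delta)-F(\delta')|\le C\delta^\gamma$. These are bounds on the quadratic forms of $\jx^sT_{\ve,\delta}\jx^s$ and $\jx^s(T_{\ve,\delta}-T_{\ve,\delta'})\jx^s$. Polarization turns them into the stated norm bounds.
\end{proof}

\section{Degenerate polynomials}
Let $V$ be as in Theorem~\ref{thm-4}. In this section the distortion is the dilation $\Phi_\theta(x)=e^\theta x$, and $U_\theta f=e^{n\theta/2}f\circ\Phi_\theta$. Lemma~\ref{density} holds for it with the same proof. We consider
\[
P_{\ve,\theta}=-e^{-2\theta}\Delta+V_\theta-i\ve e^{k\theta}|x|^k,\qquad V_\theta=e^{m\theta}V_\infty+e^{2\theta}Q,
\]
on the maximal domain $\{u\in L^2\,|\,P_{\ve,\theta}u\in L^2\}$. We assume throughout that
\[
|\RE\theta|<1,\qquad0<\delta=\IM\theta<\frac1{m+k+2},\qquad|z-i|<\frac14,\qquad\ve\ge0 .
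\]
The next two lemmas take the place of Proposition~\ref{main-1}.

\begin{lemma}\label{poly-1}
$P_{\ve,\theta}-z$ is invertible, and its inverse is holomorphic in $\theta$. With $C$ independent of $\ve$, $\theta$ and $z$, every $u$ in the domain satisfies
\begin{equation}\label{poly}
\delta\|\nabla u\|^2+\ve\||x|^{k/2}u\|^2+\|u\|^2\le C\|(P_{\ve,\theta}-z)u\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu=ie^{-im\delta}$. The real parts of $\mu e^{-2\theta}$, $\mu e^{m\theta}$, $\mu e^{2\theta}$ and $-i\mu e^{k\theta}$ are, up to positive factors bounded above and below,
\[
\sin((m+2)\delta),\qquad0,\qquad\sin((m-2)\delta),\qquad\cos((k-m)\delta).
\]
Also $\RE(-\mu z)\ge\cos(m\delta)-1/4\ge1/4$. Pair $f=(P_{\ve,\theta}-z)u$ with $\mu(\chi^M)^2\bar u$ and take the real part. Since $Q\ge0$, this gives
\[
\delta\|\chi^M\nabla u\|^2+\ve\|\chi^M|x|^{k/2}u\|^2+\|\chi^Mu\|^2
\le C\|f\|\|u\|+CM^{-1}\|\chi^M\nabla u\|\|u\|.
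\]
We absorb the gradient on the right and let $M\to\infty$ to obtain \eqref{poly}.

By the same signs and the Lax--Milgram theorem, for $f\in L^2$ the Dirichlet problem $(P_{\ve,\theta}-z)u_M=f$ in $\{|x|<M\}$ has a unique solution. It is holomorphic in $\theta$, and $\|u_M\|\le4\|f\|$. Extend it by zero. Every weak limit point as $M\to\infty$ solves the equation on $\RR^n$, and it is unique by \eqref{poly}. This proves invertibility, and Vitali's theorem gives holomorphy.
\end{proof}

For a single operator, compactness results of the following kind are known (compare \cite{AH}). We need uniformity in $\ve$.

\begin{lemma}\label{poly-2}
For fixed $\theta$ and $z$, the set $\{(P_{\ve,\theta}-z)^{-1}f\,|\,\ve\ge0,\ \|f\|\le1\}$ is precompact in $L^2$.
\end{lemma}

\begin{proof}
By \eqref{poly} the set is bounded in $H^1$, so it suffices to show that it is uniformly small at infinity. Let $B$ be the open unit cube with center $y$, and let $a_B=\sup_B|V_\theta|$.

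We first show that $a_B\to\infty$ as $|y|\to\infty$. By equivalence of norms on polynomials of degree at most $m$, we have $|\partial^\alpha V_\theta(y)|\le Ca_B$ for all $\alpha$. The space $Y=\{e\,|\,e\cdot\nabla V_\infty\equiv0\}$ is the common kernel of the linear forms $\partial^\alpha V_\infty$, $|\alpha|=m-1$. A bound on $a_B$ therefore bounds $\mathrm{dist}(y,Y)$, hence $V_\infty(y)$, and hence $Q(y)$. The hypothesis of Theorem~\ref{thm-4} makes $Q$ positive definite on $Y$, so $y$ is bounded.

Next, for each $0<\eta<1$ there is $C_\eta$, independent of $y$, such that
\begin{equation}\label{ehrling}
\|u\|_{L^2(B)}\le\eta\|u\|_{H^1(B)}+C_\eta\|pu\|_{H^{-1}(B)}
\end{equation}
for all $u\in H^1(B)$ and all complex polynomials $p$ of degree at most $m$ with $\sup_B|p|=1$. To see this, we may fix $B$ by translation. If \eqref{ehrling} failed, there would be such polynomials $p_j$ and functions $u_j$, bounded in $H^1(B)$, with $\|u_j\|_{L^2(B)}=1$ and $p_ju_j\to0$ in $H^{-1}(B)$. Along a subsequence, $p_j\to p\ne0$ and $u_j\to u\ne0$ in $L^2(B)$. Then $pu=0$, which is impossible because the zero set of $p$ has measure zero.

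Now let $u=(P_{\ve,\theta}-z)^{-1}f$ and let $|y|$ be large. If $\ve|x|^k\ge\eta^{-2}$ throughout $B$, then
\[
\|u\|_{L^2(B)}\le\eta\,\|\sqrt\ve|x|^{k/2}u\|_{L^2(B)}.
\]
Otherwise $\ve|x|^k\le2\eta^{-2}$ throughout $B$, and the equation gives
\[
\|V_\theta u\|_{H^{-1}(B)}\le C\eta^{-2}\bigl(\|u\|_{H^1(B)}+\|f\|_{L^2(B)}\bigr).
\]
In this case we apply \eqref{ehrling} with $p=V_\theta/a_B$. For $|y|$ large, depending on $\eta$ but not on $\ve$, we get
\[
\|u\|_{L^2(B)}\le2\eta\bigl(\|u\|_{H^1(B)}+\|f\|_{L^2(B)}\bigr).
\]
Summing the squares over $y\in\mathbb{Z}^n$ with $|y|$ large and using \eqref{poly}, we obtain $\|u\|_{L^2(|x|>M_\eta)}\le C\eta\|f\|$. Here $M_\eta$ is independent of $\ve$, and $C$ is independent of $\ve$ and $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-4}]
Let $f,g\in\cA$ and $\ve>0$. By Lemma~\ref{poly-1}, the function $(U_\theta g,(P_{\ve,\theta}-z)^{-1}U_\theta f)$ is holomorphic in $\theta$. For real $t$, the operator $U_t$ preserves the pairing and conjugates $P_{\ve,\theta}$ to $P_{\ve,\theta+t}$. The function is thus independent of $\RE\theta$, and hence constant.

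The proof of \eqref{energy} used only that $V$ is real and $|V|\le C\jx^m$. The rest of Lemma~\ref{delta-limit} follows as before for $|z-i|<1/4$, with \eqref{poly} in place of \eqref{coercive}. So $P_\ve$ has compact resolvent, and \eqref{identity} holds in this disc with $R_{\ve,\delta}(z)=(P_{\ve,i\delta}-z)^{-1}$. By Lemma~\ref{poly-2}, $R_{\ve,\delta}(z)$ is compact for all $\ve\ge0$. As in the proof of Theorem~\ref{thm-1}, for small $\delta$ the operators $P_\ve$ and $P_{\ve,i\delta}$ have the same eigenvalues with the same multiplicities.

Finally, the proof of Lemma~\ref{eps-limit} needs only precompactness of the solutions and uniqueness for the limiting equation. These are given by Lemmas~\ref{poly-2} and \ref{poly-1}. Hence $R_{\ve,\delta}(z)\to R_{0,\delta}(z)$ in norm, and $\lim_{\ve\to+0}\sigma(P_\ve)=\sigma(P_{0,i\delta})$.
\end{proof}

\end{document}
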